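\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\N{\mathbb N}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\R{\mathcal R}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\sq{\mathbf s}
\def\tm{\mathbf t}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{On deciding whether a sequence is fixed by a morphism}
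\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphic sequence is a coding of a fixed point of a morphism, but it need not be such a fixed point itself. We prove that it is decidable whether an automatic sequence is pure morphic. The same holds for Fibonacci-automatic sequences and for uniformly recurrent morphic sequences. Consequently, it is decidable whether an arbitrary morphic sequence is fixed by a primitive morphism, which is the question answered by Yasutomi for Sturmian sequences. The proofs represent a morphism faithfully by a tuple of positions. We show that the morphisms which map any given sequence onto an aperiodic sequence of one of the three kinds are recognized by a finite automaton, and we compute this automaton when the given sequence is morphic.
\end{abstract}

\begin{keyword}
fixed point \sep pure morphic sequence \sep automatic sequence \sep stabilizer \sep decidability
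\MSC 68R15
\end{keyword}

\end{frontmatter}

\section{Introduction}

Self-similarity is a basic source of order in non-periodic structures. A model of a quasicrystal becomes much easier to study once we know an inflation rule which maps it onto itself. Such a model is often produced by other means, for instance by a projection or by a finite automaton, and then it is not apparent whether any rule exists. In combinatorics on words the rule is a morphism, and the question is whether a given sequence is generated by iterating a morphism on its own alphabet.

For Sturmian sequences the answer is due to Crisp, Moran, Pollington and Shiue \cite{CMPS} in the characteristic case and to Yasutomi \cite{Ya} in general. Lep\v sov\'a, Pelantov\'a and Starosta \cite{LPS} represented Sturmian morphisms faithfully by integer matrices, described the image by inequalities, and deduced the necessity of Yasutomi's condition. They asked for representations of the morphisms fixing other families of sequences. Their method, like the criterion for codings of three interval exchanges \cite{BMP}, depends on a geometric model of the family. Sequences without such a model have been treated one at a time, see \cite{ACSZ}. For example, the Rudin--Shapiro sequence is automatic but not pure morphic. In important cases one can decide whether a \emph{given} morphism generates a given sequence \cite{CH,Du12}, but this does not exclude infinitely many candidates. To our knowledge, no procedure was known even for automatic sequences.

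In this article we prove that pure morphicity is decidable for automatic sequences, for Fibonacci-automatic sequences and for uniformly recurrent morphic sequences. In fact, we compute the whole monoid of morphisms fixing such a sequence. Erasing morphisms are allowed, and the sequence may contain unbounded powers and letters which occur only finitely often.

In Section~\ref{sec:num} we define admissible sequences, a class containing the three families. Section~\ref{sec:compact} is the core of the article. It shows that an equality between images of two infinite sequences can be tested on a prefix whose length does not depend on the morphisms. In Section~\ref{sec:rep} we represent morphisms by tuples of integers and prove that the morphisms mapping an arbitrary sequence onto an aperiodic admissible one form a regular set (Theorem~\ref{thm:test}). This set is computed in Section~\ref{sec:algo} (Theorem~\ref{thm:algo}). The decision procedure for pure morphicity is given in Section~\ref{sec:fixed} (Theorem~\ref{thm:pure}). There we also decide, for every morphic sequence, whether it is fixed by a primitive morphism and whether its language is the language of a primitive morphism.

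\section{Preliminaries}

Let $\A$ be a finite alphabet. We regard the monoid $\A^*$ of finite words as a subset of the free group $F(\A)$. For a sequence $\vv=v_0v_1v_2\cdots$ we write $\vv[i,j)=v_i\cdots v_{j-1}$ and $T\vv=v_1v_2\cdots$. The alphabet of a sequence is always the set of letters occurring in it, and its \emph{language} is the set of its factors. A letter is \emph{recurrent} in $\vv$ if it occurs infinitely often. The sequence is \emph{uniformly recurrent} if each of its factors occurs infinitely often with bounded gaps, and it is \emph{aperiodic} if it is not ultimately periodic. The least period of a non-empty word $z$ is denoted $\per(z)$. We say that $\vv$ has \emph{bounded exponent} if $|z|/\per(z)$ is bounded on its non-empty factors.

Morphisms may erase letters unless stated otherwise. We put $\|\sigma\|=\max_b|\sigma(b)|$. A \emph{coding} maps letters to letters. A morphism $\sigma:\B^*\to\B^*$ is \emph{primitive} if some power of $\sigma$ maps each letter to a word containing all letters; its language then consists of the factors of the words $\sigma^n(b)$. The morphism $\sigma$ is \emph{prolongable} on $b$ if $\sigma(b)$ starts with $b$ and $|\sigma^n(b)|\to\infty$. In that case the words $\sigma^n(b)$ converge to a fixed point $\sigma^\omega(b)$, and every sequence of this form is called \emph{pure morphic}.

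A \emph{presentation} of $\vv$ consists of a non-erasing morphism $\sigma:\B^*\to\B^*$, a letter $b$ on which it is prolongable, and a coding $\tau$, such that $\xx=\sigma^\omega(b)$ contains all letters of $\B$ and $\vv=\tau(\xx)$. We denote it by $(\sigma,\tau)$. A sequence is \emph{morphic} if it has a presentation. It is \emph{$k$-automatic} if moreover all words $\sigma(b)$ can be chosen of the same length $k\ge2$, see \cite{AS}. In algorithmic statements, a morphic sequence is given by a presentation.

For sequences $\sq$ over $\Sigma$ and $\vv$ over $\A$ we put
\[
\Hom(\sq,\vv)=\{\chi:\Sigma^*\to\A^* \ :\ \chi(\sq)=\vv\}.
\]
The monoid $\Stab(\uu)=\Hom(\uu,\uu)$ is the \emph{stabilizer} of $\uu$.

We use the following known results. The first is the form of Ehrenfeucht's compactness property proved by Guba \cite{Gu}.

\begin{thm}\label{thm:guba}
Every system of equations in finitely many unknowns over a free group has the same solutions as one of its finite subsystems.
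\end{thm}

\begin{thm}[\cite{Du13,DHS}]\label{thm:durand}
\begin{enumerate}[(1)]
\item It is decidable whether a morphic sequence is uniformly recurrent.
\item A morphic sequence is uniformly recurrent if and only if it has a presentation $(\sigma,\tau)$ with $\sigma$ primitive.
\item A uniformly recurrent morphic sequence is periodic or has bounded exponent.
\end{enumerate}
\end{thm}

Two occurrences of a word $z$ are at distance at least $\per(z)$. This gives a simple bound.

\begin{claim}\label{cl:offsets}
Let $z\ne\varepsilon$ and $w$ be words and let $L>0$. There are at most $L/\per(z)+1$ words $g$ such that $|g|<L$ and $gz$ is a prefix of $w$.
\end{claim}

\section{Admissible sequences}\label{sec:num}

Fix a presentation $(\sigma,\tau)$ of $\vv$ with the fixed point $\xx$, and put
\[
\psi_n=\tau\sigma^n,\qquad L_n=\max_{b\in\B}|\sigma^n(b)|.
\]
Then $L_0=1$, $L_n\le L_{n+1}\le\|\sigma\|L_n$ and $L_n\to\infty$. We have $\vv=\psi_n(x_0)\psi_n(x_1)\cdots$, and we call the block $\psi_n(x_j)$ of this factorization the \emph{tile $j$ of level $n$}. The same term is used for $\psi_n(\yy)$, where $\yy$ belongs to the set $X$ of sequences all of whose factors are factors of $\xx$.

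The presentation is \emph{homogeneous} if there is $c\ge1$ such that
\[
|\sigma^n(b)|\ge L_n/c\qquad\text{for all } n\in\N,\ b\in\B.
\]
The letter $c$ always denotes this constant. Uniform morphisms and primitive morphisms give homogeneous presentations. Each $|\sigma^n(b)|$ has exact order $n^d\lambda^n$ with computable $d$ and $\lambda$ \cite{SS}, so homogeneity is decidable.

The next lemma says that high powers have short periods. For automatic sequences it follows from \cite{BS}.

\begin{lem}\label{lem:periods}
If $\vv$ has a homogeneous presentation, then there are constants $E$ and $Q$ such that every non-empty factor $z$ of $\vv$ satisfies $\per(z)\le Q$ or $|z|\le E\per(z)$.
\end{lem}

\begin{proof}
Consider the graph on $\B$ with an edge from $b$ to each letter of $\sigma(b)$. After replacing $\sigma$ by a power, its restriction to each terminal strongly connected component is primitive. Let $d=\#\B$. Every word $\sigma^d(b)$ contains a letter of a terminal component.

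We may assume that $|z|\ge2L_d$. Let $n$ be maximal with $2L_n\le|z|$. Then $z$ contains a tile of level $n$, and hence a word $z'=\psi_{n-d}(b')$ with $b'$ in a terminal component. We have $|z'|\ge|z|/C_1$, where $C_1=2c\|\sigma\|^{d+1}$. If $|z|<2C_1\per(z)$, we are done. Otherwise $|z'|\ge2\per(z)$, and the theorem of Fine and Wilf gives $\per(z')=\per(z)$. The word $z'$ is a factor of one of finitely many uniformly recurrent morphic sequences, one for each terminal component. By Theorem~\ref{thm:durand}(3), either $\per(z')$ or $|z'|/\per(z')$ is bounded independently of $z$.
\end{proof}

A presentation defines the numeration system of Dumont and Thomas \cite{DT}. Let $\rep(0)$ be the empty word. If a position $i>0$ lies in the tile $j$ of level $1$, at distance $r$ from its beginning, then $j<i$, and $\rep(i)$ is $\rep(j)$ followed by the digit $r$. Deleting the last $n$ digits of $\rep(i)$ gives the index of the tile of level $n$ which contains $i$. Up to leading zeros, the first position of the tile $j$ of level $n$ is represented by $\rep(j)0^n$. The length of $\rep(i)$ is
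\[
h(i)=\min\{n: i<|\sigma^n(x_0)|\}.
\]
If all images of letters have length $k$, we obtain the usual base $k$.

A relation on $\N$ is \emph{regular} if a finite automaton accepts the representations of its tuples, padded with leading zeros and read in parallel from the left. The order, the sets $\{i:v_i=a\}$ and the relation $h(j)\ge h(i)+2$ are regular, with computable automata. Every relation defined from regular relations by a first-order formula is effectively regular, and the truth of such a sentence is decidable \cite{BHMV,Ri}. We are interested in the relation
\[
\Eq(i,i',j,j')\iff i\le i',\ \ j\le j'\ \text{ and }\ \vv[i,i')=\vv[j,j').
\]

\begin{defi}
A presentation is \emph{admissible} if it is homogeneous and $\Eq$ is regular in its numeration system. A sequence is admissible if it has an admissible presentation.
\end{defi}

A proposed automaton for $\Eq$ can be verified, as in \cite{KSS}. Indeed, $\Eq$ is the only relation such that, for all arguments, $\Eq(i,i',j,j')$ is equivalent to
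\begin{equation}\label{eq:selfverify}
(i=i'\wedge j=j')\ \vee\ \bigl(i<i'\wedge j<j'\wedge v_i=v_j\wedge\Eq(i+1,i',j+1,j')\bigr).
\end{equation}
This is a first-order condition. Hence, for an admissible presentation, we can find an automaton for $\Eq$ by trying all automata.

We now give two sources of admissible sequences. The first is well known.

\begin{prop}\label{prop:addable}
Let $\sigma_0$ be a primitive prolongable morphism such that addition is regular in its numeration system. If a finite automaton computes $v_i$ from the representation of $i$ in this system, then $\vv$ is admissible.
\end{prop}

\begin{proof}
Let $\delta$ be the transition function. We may assume that the digit $0$ fixes the initial state. If $\sigma_0(a)=a_0a_1\cdots a_r$ and $q$ is a state, put
\[
\sigma(a,q)=(a_0,\delta(q,0))(a_1,\delta(q,1))\cdots(a_r,\delta(q,r)).
\]
Restrict $\sigma$ to the letters reachable from the initial pair. With the output function of the automaton we obtain a presentation of $\vv$ which has the same tile lengths and the same numeration system as $\sigma_0$. It is homogeneous, and $\Eq$ is first-order definable from addition and the sets $\{i:v_i=a\}$.
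\end{proof}

With $\sigma_0:0\mapsto0^k$ we get all $k$-automatic sequences, and with $\sigma_0:0\mapsto01,\ 1\mapsto0$ all Fibonacci-automatic sequences. More generally, the proposition covers the Bertrand numeration systems whose recurrence polynomial is the minimal polynomial of a Pisot number \cite{Fa,BH}.

The second source does not need addition. Bounding the number of overlaps of tiles by the absence of high powers is a standard device for primitive morphisms, see for instance \cite{DL}.

\begin{prop}\label{prop:powerfree}
Every homogeneous presentation of a sequence with bounded exponent is admissible.
\end{prop}

\begin{proof}
Let $|z|\le E\per(z)$ for all non-empty factors $z$ of $\vv$. By the Myhill--Nerode theorem, it suffices to give each quadruple $(I,I',J,J')$ one of finitely many labels, so that the label decides which continuations of its representation belong to $\Eq$.

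Append $n$ digits to each of the four representations. The letters $x_I,x_{I'},x_J,x_{J'}$ decide whether we obtain representations of some positions $i,i',j,j'$. Together with the new digits, they determine the parts $\alpha,\beta,\alpha',\beta'$ of the tiles $I,I',J,J'$ of level $n$ which precede these positions. The new digits and the signs of $I'-I$ and $J'-J$ decide whether $i\le i'$ and $j\le j'$. We put the four letters and the two signs into the label. With $W=\xx[I,I')$ and $W'=\xx[J,J')$, it remains to decide the equality
\begin{equation}\label{eq:overlay}
\alpha^{-1}\psi_n(W)\beta=\alpha'^{-1}\psi_n(W')\beta'
\end{equation}
in $F(\A)$. If both $W$ and $W'$ have length at most $5c$, we add them to the label. Assume that this is not the case.

Let $O_n$ be the set of words $g$ such that $|g|<L_n$ and $g\psi_n(b)$ is a prefix of $\psi_n(w)$ for some $b\in\B$ and $w\in\B^*$. One may take $|w|\le\lceil2c\rceil$, and $\per(\psi_n(b))\ge L_n/(cE)$. By Claim~\ref{cl:offsets}, $\#O_n\le D$ with $D$ independent of $n$. Let $\Gamma_n$ be the graph on $O_n$ which has an edge from $g$ to $g'$ labelled $(b,w)$ whenever $|w|\le2c$ and $g\psi_n(b)=\psi_n(w)g'$.

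We claim that \eqref{eq:overlay} holds if and only if there are $g,g'\in O_n$ and factorizations $W=W_1W_2W_3$, $W'=W_1'W_2'W_3'$, with the four outer factors of length at most $4c$, such that $(W_2,W_2')$ labels a path from $g$ to $g'$ in $\Gamma_n$ and
\[
\alpha^{-1}\psi_n(W_1)=\alpha'^{-1}\psi_n(W_1')g,\qquad g'\psi_n(W_3)\beta=\psi_n(W_3')\beta'.
\]
The path gives $g\psi_n(W_2)=\psi_n(W_2')g'$, so these conditions imply \eqref{eq:overlay}. Conversely, let both sides of \eqref{eq:overlay} equal the word $z$. Then $|z|>4L_n$. Consider the positions $p$ of $z$ with $L_n\le p\le|z|-2L_n$ at which a tile of $W$ starts; there is at least one. For each of them, take the tile of $W'$ containing $p$ and its part preceding $p$. This word belongs to $O_n$, and the words of two consecutive positions are joined by an edge. The first and the last position give the required factorizations, since the images of the outer factors are shorter than $4L_n$.

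Finally, add to the label the set of all tuples $(W_1,W_3,W_1',W_3',\Gamma,p,p')$ of the following kind. The four words are outer factors of length at most $4c$, $\Gamma$ is a graph on $\{1,\dots,D\}$ with edge labels as above, and the remaining pair $(W_2,W_2')$ labels a path from $p$ to $p'$ in $\Gamma$. There are finitely many such sets. By the claim, the label decides \eqref{eq:overlay} for every continuation.
\end{proof}

Periodic sequences are automatic. Thus Theorem~\ref{thm:durand} and the two propositions give the following.

\begin{coro}\label{cor:classes}
Automatic sequences, Fibonacci-automatic sequences and uniformly recurrent morphic sequences are admissible.
\end{coro}

\section{A compactness property of morphisms}\label{sec:compact}

In this section $(\sigma,\tau)$ is a homogeneous presentation of $\vv$. We compare an image of an arbitrary sequence $\sq$ with an image of a sequence from $X$. The lengths of the images of different letters of $\sq$ need not be comparable, and some of them may be zero.

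\begin{prop}\label{prop:compact}
Let $\sq$ be a sequence over $\Sigma$, let $\yy\in X$ and let $C\ge1$. There is $N$ such that $\chi(\sq)=\psi_n(\yy)$ whenever $n\in\N$ and $\chi:\Sigma^*\to\A^*$ satisfy
\begin{enumerate}[(a)]
\item $\|\chi\|\le CL_n$, and $|\chi(a)|\ge L_n$ for some letter $a$ recurrent in $\sq$;
\item at least one of $\chi(\sq)$ and $\psi_n(\yy)$ is aperiodic;
\item $\chi(\sq[0,N))$ is a prefix of $\psi_n(\yy)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that for each $N$ there is a counterexample $(\chi_N,n_N)$. Write $\eta_N=\psi_{n_N}$ and $\ell_N=L_{n_N}$. Fix a non-principal ultrafilter on $\N$; ``for almost all $N$'' means for all $N$ in a set of this ultrafilter. A quantity with finitely many possible values is constant for almost all $N$. In particular, we may fix the letter $a$ in (a). Put
\[
g_N(i,j)=\eta_N(\yy[0,j))^{-1}\,\chi_N(\sq[0,i))\in F(\A).
\]
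We first prove the following statement.
\begin{quote}
$(*)$ There are a constant $D$, sets $O_N\subset F(\A)$ with $\#O_N\le D$, and a set $\mathcal J$ of pairs $(i,j)$ with $i$ unbounded, such that each $(i,j)\in\mathcal J$ satisfies $g_N(i,j)\in O_N$ for almost all $N$.
\end{quote}
By (c), $\chi_N(a)$ is a factor of $\vv$ for all large $N$. By Lemma~\ref{lem:periods}, one of the following two cases holds for almost all $N$.

\medskip
\noindent{\bf Case (I)} $\per(\chi_N(a))\ge\ell_N/E$.

Let $k=\lceil c(C+1)\rceil$. Let $O_N$ be the set of words $g$ such that $|g|<\ell_N$ and $g\chi_N(a)$ is a prefix of $\eta_N(w)$ for some $w\in\B^k$. By Claim~\ref{cl:offsets}, $\#O_N\le(E+1)(\#\B)^k$. Take any $i$ with $s_i=a$. The position $|\chi_N(\sq[0,i))|$ is at most $iC\ell_N$, so it lies in a tile $j\le iCc$ of $\eta_N(\yy)$. This $j$ is constant for almost all $N$. If moreover $N>i$, then (c) gives $g_N(i,j)\in O_N$, with $w=\yy[j,j+k)$. Since $a$ is recurrent, $(*)$ follows.

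\medskip
\noindent{\bf Case (II)} $\per(\chi_N(a))\le Q$.

There is a non-empty word $z$ such that $\chi_N(a)$ is a prefix of $z^\omega=zzz\cdots$ for almost all $N$. Let $\Pi$ be the finite set of shifts of $z^\omega$. A word $w$ defines a partial map on $\Pi$, which sends $\pi$ to $T^{|w|}\pi$ if $w$ is a prefix of $\pi$. For almost all $N$, the partial maps defined by the words $\chi_N(a')$, $a'\in\Sigma$, and $\eta_N(b)$, $b\in\B$, do not depend on $N$. We write $\pi\wedge w$ for the longest common prefix of $\pi$ and $w$.

Take any $i$ with $s_i=a$. Place $z^\omega$ at the position $|\chi_N(\sq[0,i))|$, and look for its first mismatch with $\chi_N(\sq)$. The partial maps tell us in the image of which letter this happens. Hence either there is no mismatch for almost all $N$, or there are $i'>i$ and $\pi\in\Pi$, independent of $N$, such that for almost all $N$ the first mismatch comes right after the prefix
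\[
\chi_N(\sq[0,i'))\,o_N,\qquad\text{where } o_N=\pi\wedge\chi_N(s_{i'}).
\]

Now compare the same copy of $z^\omega$ with $\eta_N(\yy)$. For $N>i$, there is no mismatch along the word $\chi_N(s_i)$, by (c). This word has length at least $\ell_N$, so it covers the first position of a tile. The index of this tile is at most $(i+1)Cc$. For almost all $N$, both the index and the element of $\Pi$ with which $z^\omega$ enters the tile are constant. We obtain the same alternative. Either there is no mismatch for almost all $N$, or there are $j'$ and $\pi'\in\Pi$, independent of $N$, such that for almost all $N$ the first mismatch comes right after
\[
\eta_N(\yy[0,j'))\,o_N',\qquad\text{where } o_N'=\pi'\wedge\eta_N(y_{j'}).
\]

By (b), at least one of the two sequences has a mismatch. Its position is at most $\ell_N$ times a constant depending on $i$. On the other hand, $|\chi_N(\sq[0,N))|/\ell_N$ tends to infinity along the ultrafilter, because $a$ is recurrent. By (c), both sequences have their first mismatch at the same position for almost all $N$. Hence $g_N(i',j')=o_N'o_N^{-1}$. Let $O_N$ consist of all elements
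\[
(\pi'\wedge\eta_N(b))\,(\pi\wedge\chi_N(a'))^{-1},\qquad \pi,\pi'\in\Pi,\ b\in\B,\ a'\in\Sigma.
\]
Its size is bounded independently of $N$. Since $i'>i$ and $i$ can be arbitrarily large, $(*)$ follows again.

\medskip
Call two pairs from $\mathcal J$ equivalent if $g_N$ takes the same value on them for almost all $N$. There are at most $D$ classes, since $D+1$ inequivalent pairs would give $D+1$ distinct elements of some $O_N$. Choose a class $\mathcal J_0$ in which $i$ is unbounded, and a pair $(i_0,j_0)\in\mathcal J_0$. Regard the letters of the disjoint union of $\Sigma$ and $\B$ as unknowns in $F(\A)$, and consider the system
\[
\yy[0,j)^{-1}\,\sq[0,i)=\yy[0,j_0)^{-1}\,\sq[0,i_0),\qquad(i,j)\in\mathcal J_0.
\]
Each of its equations is satisfied by $(\chi_N,\eta_N)$ for almost all $N$. By Theorem~\ref{thm:guba}, the whole system is satisfied for almost all $N$. Fix such an $N$ and put $g=g_N(i_0,j_0)$. For $(i,j)\in\mathcal J_0$ we have $\chi_N(\sq[0,i))=\eta_N(\yy[0,j))g$. Therefore $\chi_N(\sq)$ and $\eta_N(\yy)$ have a common prefix of length at least $|\chi_N(\sq[0,i))|-|g|$. These lengths are unbounded, so $\chi_N(\sq)=\eta_N(\yy)$, a contradiction.
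\end{proof}

We also need a version for images which start anywhere in $\vv$.

\begin{coro}\label{cor:limit}
Let all letters of $\sq'$ be recurrent. For each $N$, let $\chi_N$ be a morphism such that $\|\chi_N\|\ge1$ and $\chi_N(\sq'[0,N))$ occurs in $\vv$ at a position $m_N$. Let $n_N$ be maximal with $L_{n_N}\le\|\chi_N\|$. Let $j_N$ be the index of the tile of level $n_N$ containing $m_N$, and let $g_N$ be the part of this tile preceding $m_N$. Assume that all $\chi_N(\sq')$ are aperiodic, or that $\vv$ is aperiodic and uniformly recurrent. Then there is $\yy\in X$ such that
\[
g_N\,\chi_N(\sq')=\psi_{n_N}(\yy)\qquad\text{for infinitely many } N.
\]
\end{coro}

\begin{proof}
Pass to a subsequence along which $T^{j_N}\xx$ converges to some $\yy\in X$. Take a new letter $\diamond$ and put $\chi_N(\diamond)=g_N$. Let $N_0$ be given by Proposition~\ref{prop:compact} for $\sq=\diamond\,\sq'$, $\yy$ and $C=\|\sigma\|$. Condition (a) holds by the choice of $n_N$. Condition (b) holds by assumption; in the second case $\psi_{n_N}(\yy)$ has the same language as $\vv$.

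For $N\ge N_0$, the word $\chi_N(\sq[0,N_0))$ is a prefix of $\psi_{n_N}(T^{j_N}\xx)$ which meets at most $\lceil cN_0\|\sigma\|\rceil$ tiles. For large $N$ in the subsequence, it is therefore a prefix of $\psi_{n_N}(\yy)$. Thus (c) holds as well.
\end{proof}

\section{A representation of morphisms by positions}\label{sec:rep}

In this section $\vv$ is an aperiodic sequence with an admissible presentation $(\sigma,\tau)$, and $\sq$ is an arbitrary sequence over $\Sigma$. Write $\sq=P\sq'$, where $P$ contains every letter of $\Sigma$ and $\sq'$ contains only recurrent letters. To a morphism $\chi$ such that $\chi(P)$ is a prefix of $\vv$ we assign the tuple
\[
\R(\chi)=\bigl(|\chi(\sq[0,1))|,\ |\chi(\sq[0,2))|,\ \dots,\ |\chi(P)|\bigr).
\]
Unlike the representation in \cite{LPS}, $\R$ is not a homomorphism. It is faithful, since the images of all letters can be read from $\vv$ between consecutive entries.

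Let $N\ge|P|$. The morphisms $\chi$ such that $\chi(\sq[0,N))$ is a prefix of $\vv$ correspond bijectively to the tuples $0=p_0\le p_1\le\dots\le p_N$ which satisfy
\begin{equation}\label{eq:cuts}
\Eq(p_i,p_{i+1},p_j,p_{j+1})\qquad\text{for all } i,j<N \text{ with } s_i=s_j.
\end{equation}
Here $p_i=|\chi(\sq[0,i))|$. This is a regular condition. However, it does not characterize $\Hom(\sq,\vv)$ for any $N$ in general.

\begin{example}\label{ex:transient}
Let $\tm$ be the Thue--Morse sequence over $\{0,1\}$ and let $\sq=\vv=2\tm$. Given $N$, choose a position $m>0$ at which $\tm[0,N)$ occurs in $\tm$. The morphism $0\mapsto0$, $1\mapsto1$, $2\mapsto2\,\tm[0,m)$ maps $\sq[0,N)$ to a prefix of $\vv$, but it does not fix $\vv$.
\end{example}

In this example the image of a non-recurrent letter is much longer than the other images. We show that this cannot happen in $\Hom(\sq,\vv)$. Put
\[
K(\chi)=\max\{|\chi(a)|: a\text{ is recurrent in }\sq\}.
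\]
For $\yy,\yy'\in X$ we write $\yy\approx_n\yy'$ if $\psi_n(\yy)=\psi_n(\yy')$.

\begin{lem}\label{lem:kernels}
There are only finitely many distinct relations $\approx_n$.
\end{lem}

\begin{proof}
The relation ``$\vv[i,i')$ is a prefix of $\vv[j,j')$'' is regular. Fix a deterministic automaton for it. Let $S_n$ be the set of states from which reading $n$ quadruples of zeros leads to acceptance. Since the tile $I$ of level $n$ starts at the position represented by $\rep(I)0^n$, the set $S_n$ determines for which factors $w,w'$ of $\xx$ the word $\psi_n(w)$ is a prefix of $\psi_n(w')$. Moreover, $\yy\approx_n\yy'$ if and only if each prefix $w$ of $\yy$ is related in this way to some prefix $w'$ of $\yy'$. Thus $S_n$ determines $\approx_n$.
\end{proof}

\begin{lem}\label{lem:transient}
There is $C\ge1$ such that $|\chi(P)|\le CK(\chi)$ for all $\chi\in\Hom(\sq,\vv)$.
\end{lem}

\begin{proof}
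Otherwise there are $\chi_N\in\Hom(\sq,\vv)$ such that $m_N=|\chi_N(P)|$ satisfies $m_N/K(\chi_N)\to\infty$. We have $\chi_N(\sq')=T^{m_N}\vv$, which is aperiodic. Apply Corollary~\ref{cor:limit} to the restrictions of $\chi_N$ to the recurrent letters. In its notation, $j_N\to\infty$ and $g_N\chi_N(\sq')=\psi_{n_N}(T^{j_N}\xx)$. Hence there is $\yy\in X$ with $\yy\approx_{n_N}T^{j_N}\xx$ for infinitely many $N$.

By Lemma~\ref{lem:kernels}, two of these indices $N,N'$ give the same relation and satisfy $j_N\ne j_{N'}$. Then $T^{j_N}\xx\approx_{n_N}T^{j_{N'}}\xx$. This says that two different shifts of $\vv$ coincide, which contradicts aperiodicity.
\end{proof}

The inequality in Lemma~\ref{lem:transient} need not be regular, because addition need not be. We replace it by a comparison of the lengths of representations.

\begin{claim}\label{cl:h}
Let $m,m'\in\N$.
\begin{enumerate}[(1)]
\item If $h(m')\ge h(m)+2$, then $m'-m>m/c$.
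\item If $m'\ge\|\sigma\|^2\max(m,1)$, then $h(m')\ge h(m)+2$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $n=h(m)$. The inequality $h(m')\ge n+2$ means that $m'\ge|\sigma^{n+1}(x_0)|$. For (1), use $m<|\sigma^n(x_0)|\le L_n$ and $|\sigma^{n+1}(x_0)|\ge|\sigma^n(x_0)|+L_n/c$. For (2), use $|\sigma^{n+1}(x_0)|\le\|\sigma\|^2|\sigma^{n-1}(x_0)|\le\|\sigma\|^2m$ if $n\ge1$, and $|\sigma(x_0)|\le\|\sigma\|$ if $n=0$.
\end{proof}

For $|P|\le M\le N$, let $\mathcal H(M,N)$ be the set of morphisms $\chi:\Sigma^*\to\A^*$ such that
\[
\chi(\sq[0,N))\text{ is a prefix of }\vv\qquad\text{and}\qquad h\bigl(|\chi(\sq[0,M))|\bigr)\ge h\bigl(|\chi(P)|\bigr)+2.
\]
By \eqref{eq:cuts}, the set $\R(\mathcal H(M,N))$ is regular.

\begin{thm}\label{thm:test}
Let $\vv$ be an aperiodic admissible sequence and let $\sq$ be any sequence. For every sufficiently large $M$ there is $N_M$ such that
\[
\Hom(\sq,\vv)=\mathcal H(M,N)\qquad\text{for all } N\ge N_M.
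\]
In particular, $\R(\Hom(\sq,\vv))$ is regular.
\end{thm}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:transient}. Take $M\ge|P|$ so large that each recurrent letter occurs at least $C\|\sigma\|^2$ times in $\sq[0,M)$. For a morphism $\chi$, write $m=|\chi(P)|$, $m'=|\chi(\sq[0,M))|$ and $K=K(\chi)$.

If $\chi(\sq)=\vv$, then $K\ge1$ and $m'\ge C\|\sigma\|^2K\ge\|\sigma\|^2\max(m,1)$. By Claim~\ref{cl:h}(2), $\chi\in\mathcal H(M,N)$ for all $N\ge M$.

Conversely, let $\chi\in\mathcal H(M,N)$. Only recurrent letters occur after $P$, so Claim~\ref{cl:h}(1) gives $m/c<m'-m\le MK$. Hence $K\ge1$ and $\|\chi\|\le m\le cMK$. Let $n$ be maximal with $L_n\le K$. Then $\|\chi\|\le cM\|\sigma\|L_n$. Apply Proposition~\ref{prop:compact} with $\yy=\xx$ and the constant $cM\|\sigma\|$. It gives $\chi(\sq)=\psi_n(\xx)=\vv$ as soon as $N$ exceeds a bound independent of $\chi$.
\end{proof}

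\section{Computing the representation}\label{sec:algo}

The proof of Theorem~\ref{thm:test} gives no bound on $M$ and $N$. If $\sq$ is morphic, we can nevertheless recognize suitable values. The idea of combining Ehrenfeucht's compactness with a decidable stopping test goes back to Culik and Karhum\"aki \cite{CK}. A reduction to a finite prefix followed by a first-order formula was used by Bell and Shallit \cite{BS} to decide whether an automatic sequence is a product of copies of two words.

\begin{thm}\label{thm:algo}
Given a morphic sequence $\sq$ and an admissible presentation of an aperiodic sequence $\vv$, one can compute a suitable prefix $P$ and an automaton accepting $\R(\Hom(\sq,\vv))$. In particular, it is decidable whether $\vv$ is the image of $\sq$ under a morphism.
\end{thm}

\begin{proof}
Let $(\rho,\tau')$ be a presentation of $\sq$ with the fixed point $\xx'$. The map $\chi\mapsto\chi\tau'$ identifies $\Hom(\sq,\vv)$ with the set of those elements of $\Hom(\xx',\vv)$ which agree on letters with the same coding. This is a first-order condition on their tuples. Hence we may assume that $\sq=\rho^\omega(s_0)$ with $\rho$ non-erasing.

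Write $\rho(s_0)=s_0t$, so that $\sq=s_0t\rho(t)\rho^2(t)\cdots$. The set of letters of $\rho^{r+1}(t)$ is determined by that of $\rho^r(t)$, so we can compute the recurrent letters and a prefix $P$. Let $d=\#\Sigma$. For integers
\begin{equation}\label{eq:parameters}
e>d\log_2\|\sigma\|,\qquad N\ge|\rho^e(P)|,
\end{equation}
put $\mathcal H=\mathcal H(|\rho^e(P)|,N)$. Consider the condition
\begin{equation}\label{eq:stop}
\chi\in\mathcal H\iff\chi\rho\in\mathcal H\qquad\text{for every morphism }\chi.
\end{equation}
We show in three steps that \eqref{eq:stop} is decidable and implies $\mathcal H=\Hom(\sq,\vv)$. For a morphism $\chi$ we write $c_r=|\chi\rho^r(P)|$. This sequence is non-decreasing. The second condition in the definition of $\chi\rho^r\in\mathcal H$ reads $h(c_{r+e})\ge h(c_r)+2$.

\textit{i)}: Condition \eqref{eq:stop} is decidable. The word $\rho(\sq[0,N))$ is a prefix of $\sq$ of some length $N'\ge N$. Each side of \eqref{eq:stop} therefore implies that $\chi(\sq[0,N))$ is a prefix of $\vv$, so we may quantify over the tuples \eqref{eq:cuts}. The statement $\chi\rho\in\mathcal H$ says that the tuple extends to such a tuple of length $N'$, and that two specified entries satisfy the inequality for $h$. Thus \eqref{eq:stop} is a first-order sentence in regular relations.

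\textit{ii)}: If \eqref{eq:stop} holds, then $\mathcal H\subset\Hom(\sq,\vv)$. Indeed, $\chi\in\mathcal H$ implies $\chi\rho^r\in\mathcal H$ for all $r$. Hence all words $\chi(\rho^r(P))$ are prefixes of $\vv$, and their lengths $c_r$ tend to infinity.

\textit{iii)}: If \eqref{eq:stop} holds, then $\Hom(\sq,\vv)\subset\mathcal H$. Let $\chi(\sq)=\vv$. Then $\chi\rho^r(\sq)=\vv$ for all $r$. By Theorem~\ref{thm:test}, there is $e_1$ such that $h(c_{r+e_1})\ge h(c_r)+2$ for all $r$. By Claim~\ref{cl:h}(1), the number $\lambda=\limsup c_r^{1/r}$ is greater than $1$.

Since $c_r=\sum_a|\chi(a)|\,|\rho^r(P)|_a$, the number $\lambda$ is the spectral radius of an irreducible diagonal block of the incidence matrix of $\rho$. The multigraph of this block is not a simple cycle, so one of its vertices has two outgoing edges. Each of them begins a closed walk of length at most $d$. Hence there are at least $2^k$ closed walks of length at most $kd$, and $\lambda\ge2^{1/d}$.

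Suppose that $h(c_{r+e})\le h(c_r)+1$ for all $r$. Then $c_{ke}<\|\sigma\|^{h(c_0)+k}$ for all $k$, and so $\lambda\le\|\sigma\|^{1/e}<2^{1/d}$ by \eqref{eq:parameters}, a contradiction. Therefore $\chi\rho^r\in\mathcal H$ for some $r$. Applying \eqref{eq:stop} $r$ times, we obtain $\chi\in\mathcal H$.

The algorithm runs through all pairs $(e,N)$ satisfying \eqref{eq:parameters} until \eqref{eq:stop} holds, and returns an automaton for $\R(\mathcal H)$. By Theorem~\ref{thm:test}, some pair gives $\mathcal H=\Hom(\sq,\vv)$. This set satisfies \eqref{eq:stop}, because $\chi\rho(\sq)=\chi(\sq)$. Hence the algorithm stops.
\end{proof}

\section{The representation $\R$ and fixed points of morphisms}\label{sec:fixed}

\subsection{Pure morphic sequences}

Pansiot \cite{Pa} showed that the stabilizer of the Thue--Morse sequence is generated by one morphism. Similar results hold for Sturmian and Arnoux--Rauzy sequences, see \cite{BP} and the references there. General stabilizers were studied by Krieger \cite{Kr} and by Diekert and Krieger \cite{DK}, who showed that they need not be finitely generated. We describe them by automata. Ultimately periodic sequences need a separate argument.

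\begin{lem}\label{lem:periodic}
Let $\uu=pz^\omega$, where $z$ is non-empty and not a proper power. A morphism $\varphi$ fixes $\uu$ if and only if $\varphi(z)\ne\varepsilon$ and $\varphi(pz^{|p|+|z|+1})$ is a prefix of $\uu$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, put $w=\varphi(z)$. The prefix $\varphi(pz^{|p|})$ has length at least $|p|$, so the following word $w^{|z|+1}$ is a factor of $z^\omega$. It has periods $|w|$ and $|z|$ and length at least $|w|+|z|$. By the theorem of Fine and Wilf and the choice of $z$, $|z|$ divides $|w|$. Hence $\uu=\varphi(pz^{|p|})w^\omega=\varphi(\uu)$.
\end{proof}

\begin{thm}\label{thm:pure}
There is an algorithm which, given any presentation of an admissible sequence $\uu$, computes an admissible presentation of $\uu$ and an automaton accepting $\R(\Stab(\uu))$. It decides whether $\uu$ is pure morphic, whether $\uu$ is generated by a non-erasing morphism, and whether $\uu$ is fixed by a primitive morphism. In the positive cases it produces such a morphism.

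In particular, pure morphicity is decidable for automatic sequences, for Fibonacci-automatic sequences and for uniformly recurrent morphic sequences.
\end{thm}

\begin{proof}
We run two searches in parallel. The first looks for words $p,z$ with $\uu=pz^\omega$. Each such equality is decidable, because the monadic second-order theory of a morphic sequence is decidable \cite{CT}.

The second search runs through homogeneous presentations of sequences $\vv$, together with finite automata. It checks by \eqref{eq:selfverify} that the automaton accepts $\Eq$. It checks that $\vv$ is aperiodic, which is the negation of the sentence
\[
\exists i\ \exists j>i\ \ \forall i'\ge i\ \ \exists j'\ \ \Eq(i,i',j,j').
\]
It then uses Theorem~\ref{thm:algo} to check that $\Hom(\uu,\vv)$ contains the identity. Since $\uu$ is admissible, one of the searches succeeds.

If the first one succeeds, we take a $2$-uniform presentation of $pz^\omega$, and Lemma~\ref{lem:periodic} together with \eqref{eq:cuts} gives an automaton for $\R(\Stab(\uu))$. If the second one succeeds, Theorem~\ref{thm:algo} gives this automaton.

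For $\varphi\in\Stab(\uu)$, let $G_\varphi$ be the graph on $\A$ with an edge from $a$ to each letter of $\varphi(a)$. The existence of each edge is a first-order property of $\R(\varphi)$. Whether $\varphi$ is non-erasing or primitive depends only on $G_\varphi$. Furthermore, $\uu=\varphi^\omega(u_0)$ if and only if $\varphi(u_0)=u_0t$, where $t$ contains a letter from which an infinite walk starts in $G_\varphi$. This is again a first-order property of $\R(\varphi)$. Each of the three questions thus asks whether an explicitly given regular set is non-empty, and any element of the set gives the morphism. The last statement follows from Corollary~\ref{cor:classes}.
\end{proof}

\begin{example}
Let $\mu:0\mapsto01,\ 1\mapsto10$ be the morphism fixing $\tm$. By \cite{Pa}, for $P=01$ we have $\R(\Stab(\tm))=\{(2^n,2^{n+1}):n\in\N\}$.

A stabilizer can be much larger. Let $\theta:0\mapsto ab,\ 1\mapsto c$ and $\uu=\theta(\tm)$. This sequence is $2$-automatic, since it is also the image of $\tm$ under the uniform morphism $\theta\mu$. Every morphism $\varphi$ with $\varphi(ab)=\theta\mu^n(0)$ and $\varphi(c)=\theta\mu^n(1)$ fixes $\uu$. For $P=abc$, the set $\R(\Stab(\uu))$ therefore contains all triples $(p,\,3\cdot2^{n-1},\,3\cdot2^n)$ with $n\ge1$ and $0\le p\le3\cdot2^{n-1}$.
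\end{example}

\subsection{Sequences fixed by a primitive morphism}

Yasutomi \cite{Ya} proved that a Sturmian sequence is fixed by a primitive morphism if and only if its slope and intercept lie in one quadratic field and their conjugates satisfy certain inequalities. A sequence fixed by a primitive morphism on at least two letters is morphic and uniformly recurrent. So morphic sequences are the natural inputs for this question, and we can answer it for all of them.

\begin{coro}\label{cor:primitive}
It is decidable whether a morphic sequence is fixed by a primitive morphism.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:durand}(1), we can decide whether the sequence is uniformly recurrent. If it is not, the answer is negative. If it is, Theorem~\ref{thm:pure} applies.
\end{proof}

\subsection{Languages of primitive morphisms}

The language of a Sturmian sequence depends only on its slope, and the result of \cite{CMPS} leads to a description of the slopes for which it is the language of a primitive morphism. The corresponding question for morphic sequences is decidable too.

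\begin{thm}\label{thm:language}
It is decidable whether the language of a morphic sequence is the language of a primitive morphism.
\end{thm}

\begin{proof}
If the sequence $\vv$ is not uniformly recurrent, the answer is negative. Otherwise, the searches in the proof of Theorem~\ref{thm:pure}, with the second one restricted to primitive morphisms, find either an equality $\vv=z^\omega$ or an admissible presentation $(\sigma,\tau)$ of the aperiodic sequence $\vv$ with $\sigma$ primitive. In the first case the morphism sending every letter to $zz$ gives a positive answer. Consider the second case.

Let $\mathcal F_N$ be the set of morphisms $\chi:\B^*\to\A^*$ such that $\chi(\xx[0,N))$ is a factor of $\vv$, and let $\mathcal F=\bigcap_N\mathcal F_N$. We claim that $\mathcal F_N=\mathcal F$ for all large $N$. Otherwise there is $\chi_N\in\mathcal F_N\setminus\mathcal F$ for every $N$, and $\|\chi_N\|\ge1$. By Corollary~\ref{cor:limit} with $\sq'=\xx$, some $\chi_N(\xx)$ is a suffix of $\psi_n(\yy)$ with $\yy\in X$. All factors of this sequence are factors of $\vv$, so $\chi_N\in\mathcal F$, a contradiction.

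Let $N$ be so large that $\xx[0,N)$ contains all letters. The equality $\mathcal F_N=\mathcal F$ holds if and only if $\chi\sigma\in\mathcal F_N$ for every $\chi\in\mathcal F_N$. The elements of $\mathcal F_N$ are described by the tuples \eqref{eq:cuts} for $\sq=\xx$, with $p_0$ now arbitrary. Hence this condition is a first-order sentence, and we can find $N$ with $\mathcal F_N=\mathcal F$.

Since $\vv$ is uniformly recurrent, a primitive morphism $\varphi:\A^*\to\A^*$ has the same language as $\vv$ if and only if it maps factors of $\vv$ to factors of $\vv$. This means that $\varphi\tau\in\mathcal F_N$. As in the proof of Theorem~\ref{thm:pure}, the existence of such a primitive $\varphi$ is expressed by a first-order sentence.
\end{proof}

\section{Comments}

Two problems remain unsolved here.

\begin{itemize}
\item We do not decide pure morphicity for all morphic sequences. Corollary~\ref{cor:primitive} needs no assumption on the input, but Theorem~\ref{thm:pure} needs admissibility. The fixed point of $2\mapsto201$, $0\mapsto00$, $1\mapsto111$ shows the first obstacle: its letters grow at different rates. The second is that a coding can produce runs of one letter whose lengths follow complicated linear recurrences, and factor equality then compares these lengths. We do not know whether the problem is decidable in this generality.

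\item The algorithms stop for reasons which come from Theorem~\ref{thm:guba}, and we obtain no explicit bound on their running time. For a pure morphic $k$-automatic sequence, Theorem~\ref{thm:pure} implies that the size of the smallest generating morphism is bounded by a computable function of $k$ and of the number of states. It would be useful to know the true order of this bound.
\end{itemize}

For Sturmian sequences, the cones of \cite{LPS} describe the relevant morphisms by a few linear inequalities, for all slopes at once. Theorem~\ref{thm:test} gives a finite description for each admissible aperiodic sequence separately. It is natural to look for other families in which these descriptions can be joined into one arithmetic criterion.

\end{document}
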